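\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\CC}{\mathbb C}
\newcommand{\UU}{\mathbf U}
\newcommand{\VV}{\mathbf V}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}

\title[Fusion products of Demazure modules of two levels]{Fusion products of Demazure modules of two levels:\\ a short proof of Ravinder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ravinder identified the fusion product $D(\ell,\ell\lambda_1)*\cdots*D(\ell,\ell\lambda_p)*D(m,k\theta)$, $\ell\geq m\geq k$, with a generalized Demazure module and found a presentation of it. We give a short proof of this theorem and of the accompanying exact sequences, for every simple Lie algebra. A vertex operator maps the fusion product onto the generalized Demazure module, and the Clebsch--Gordan rule for $\mathfrak{sl}_2$ shows that no relation is missing. We compute no characters, and we do not assume the theorem for equal levels.
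\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$ of finite dimension, with highest root $\theta$. Those Demazure modules of the affine algebra $\widehat\g$ on which the current algebra $\g[t]$ acts form a family $D(\ell,\mu)$, labelled by a level $\ell$ and a dominant weight $\mu$ of $\g$. Each is generated by an extremal vector in an integrable highest weight module. Replacing this vector by a tensor product of extremal vectors gives a generalized Demazure module. Another way to combine the $D(\ell,\mu)$ is the fusion product of Feigin and Loktev \cite{FL}, whose definition involves a choice of distinct complex parameters.

Let $\ell\geq m\geq k$ be positive integers and let $\lambda_1,\dots,\lambda_p$ be dominant coweights. Ravinder \cite{R} proved that
\[
\FF=D(\ell,\ell\lambda_1)*\cdots*D(\ell,\ell\lambda_p)*D(m,k\theta)
\]
is isomorphic both to an explicitly presented module $\VV$ and to a generalized Demazure module $\GG$. His proof starts from the case $m=\ell$, which is an instance of the theorem of Chari, Shereen, Venkatesh and Wand \cite{CSVW} (see also \cite{VV}). He finds $\dim\VV$ by an induction through three families of exact sequences. He finds $\dim\GG$ by a calculation with Demazure operators, based on the character formula for generalized Demazure modules \cite{LLM,N2}. Later Dumanski \cite{D} used the Beilinson--Drinfeld Grassmannian to identify, for simply laced $\g$, a much larger class of fusion products with generalized Demazure modules; see the formulation in \cite[\S2.2.2]{KM}. That statement does not include defining relations. Khoroshkin and Makedonskyi \cite{KM} start from it to obtain relations for a family with levels two and one.

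Here we construct surjections
\[
\VV\twoheadrightarrow\FF\twoheadrightarrow\GG
\]
and check that their composite is injective. The first map is the usual verification of relations, as in \cite{R}. For the second, we apply the exponential of a Heisenberg element to the generator of $\GG$. The result satisfies the relations of the tensor product underlying $\FF$, and its leading term is the generator we started with. For injectivity, we decompose the generator of $\GG$ under one copy of $\mathfrak{sl}_2$. Each Clebsch--Gordan component detects one layer of a filtration of $\VV$.

These two arguments replace the equal level theorem, the induction and all the character formulas. The only substantial result that we quote is the presentation of a single Demazure module (Theorem \ref{pres}). It is also a preliminary in \cite{R}, and it involves neither fusion products nor tensor products.

Several ingredients have earlier sources. The submodules in our filtration are the kernels in Ravinder's exact sequences, and \S\S\ref{ss:rel}--\ref{ss:VF} are shortened versions of his elementary computations \cite[Lemmas 4.3 and 4.7, Proposition 4.4]{R}. The exponential is the creation part of a product of vertex operators, as in \cite{FK}. Passing to its leading term is an algebraic counterpart of the collision of points in \cite{DFF,D}. It is classical that the $\mathfrak{sl}_2$ of a simple root produces components of a tensor product; this is the easiest case of the root components surveyed in \cite{Ku}. For the relation between such components and Demazure flags, see \cite{JM}.

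\section{Preliminaries}

All vector spaces are complex. We put $[x]_+=\max(x,0)$.

\subsection{}
Let $\g=\n^-\oplus\h\oplus\n^+$ be a triangular decomposition, with positive roots $R^+$, simple roots $\Pi$, dominant integral weights $P^+$, Weyl group $W$ and longest element $w_0$. We identify $\h$ with $\h^*$ by the invariant form with $(\theta|\theta)=2$. For $\alpha\in R^+$, put $d_\alpha=2/(\alpha|\alpha)$ and choose an $\mathfrak{sl}_2$-triple $x_\alpha^+,\alpha^\vee,x_\alpha^-$. Recall that $(\theta|\alpha)$ is $0$ or $1$ unless $\alpha=\theta$. The set of dominant coweights is
\[
L^+=\{\nu\in\h^*:(\nu|\alpha)\in\mathbb Z_{\geq0}\text{ for all }\alpha\in R^+\}\subset P^+ .
\]

The algebra $\UU(\g[t])$ is graded by the degree in $t$, and $\tau_r$ shifts the grading of a module by $r$. For $\mu\in P^+$, we say that a vector $w$ in a $\g[t]$-module \emph{satisfies} $\mathrm W(\mu)$ if
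\[
\n^+[t]\,w=0,\qquad (h\otimes f)\,w=f(0)\langle\mu,h\rangle w,\qquad
(x_\alpha^-\otimes1)^{\langle\mu,\alpha^\vee\rangle+1}w=0
\]
for all $h\in\h$, $f\in\CC[t]$ and $\alpha\in\Pi$. By $\mathfrak{sl}_2$-theory, the third condition follows from the first two if the $x_\alpha^-\otimes1$ act nilpotently on $w$.

Suppose that $w$ satisfies $\mathrm W(\mu)$. Then $\UU(\g[t])w$ is finite-dimensional \cite{CP}. Its set of weights is $W$-stable and does not contain $\mu+\alpha$ for $\alpha\in R^+$, so
\begin{equation}\label{string}
(x_\alpha^-\otimes f)^{\langle\mu,\alpha^\vee\rangle+1}w=0\qquad(\alpha\in R^+,\ f\in\CC[t]).
\end{equation}
Applying $\h\otimes t$, we also see that if $x_\alpha^-\otimes t^s$ kills $w$, then so does $x_\alpha^-\otimes t^s\CC[t]$. We use this without comment.

\subsection{}\label{ss:aff}
Let $\widehat\g=\g\otimes\CC[t,t^{-1}]\oplus\CC c\oplus\CC d$, where $c$ is central, $d$ is the degree derivation and
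\[
[x\otimes t^r,y\otimes t^s]=[x,y]\otimes t^{r+s}+r\delta_{r,-s}(x|y)c .
\]
We use the usual notation $\widehat\h$, $\widehat{\mathfrak b}$, $\widehat W$, $\delta$, $\Lambda_0$ and $\widehat\Pi=\Pi\cup\{\delta-\theta\}$ (see \cite{K}), and write $\equiv$ for congruence modulo $\CC\delta$. For a coweight $\nu$, the translation $t_\nu$ satisfies $t_\nu\xi\equiv\xi+\langle\xi,c\rangle\nu$, and it sends a root $\beta$ to $\beta-(\nu|\beta)\delta$. It is the product of an element of $\widehat W$ and a diagram automorphism. Hence $t_\nu\widehat\Pi=\sigma\widehat\Pi$ for some $\sigma\in\widehat W$.

Let $V(\Lambda)$ be the irreducible $\widehat\g$-module with dominant integral highest weight $\Lambda$. A non-zero vector $v_\xi\in V(\Lambda)$ of weight $\xi\in\widehat W\Lambda$ is called \emph{extremal}. We need two standard facts.
\begin{itemize}
\item[(E1)] The vector $v_\xi$ is killed by $\h\otimes t\CC[t]$, and by $\widehat\g_\beta$ for each real root $\beta$ with $(\xi|\beta)\geq0$. Thus it is a highest or a lowest weight vector for the $\mathfrak{sl}_2$ of each real root.
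\item[(E2)] Let $\sigma\in\widehat W$. Suppose that a non-zero vector of weight $\xi$ in an integrable module is killed by $\widehat\g_\beta$ for all $\beta\in\sigma\widehat\Pi$. Then it generates a copy of $V(\sigma^{-1}\xi)$, in which it is extremal.
\end{itemize}
Both reduce to statements about highest weight vectors, because elements of $\widehat W$ lift to operators on integrable modules; see \cite[Lemma 3.8 and Corollary 10.4]{K}.

For extremal vectors $v_{\xi'}\in V(\Lambda')$ and $v_{\xi''}\in V(\Lambda'')$, the \emph{generalized Demazure module} is
\[
D(\xi',\xi'')=\UU(\widehat{\mathfrak b})(v_{\xi'}\otimes v_{\xi''})\subset V(\Lambda')\otimes V(\Lambda'').
\]

\subsection{}
For an integer $n\geq1$ and $\mu\in P^+$, consider the relations
\begin{equation}\label{dem}
(x_\alpha^-\otimes t^s)^{d_\alpha[(\mu|\alpha)-ns]_++1}\,w=0\qquad(\alpha\in R^+,\ s\geq0).
\end{equation}
Let $D(n,\mu)$ be the graded $\g[t]$-module with one generator $w=w_{n,\mu}$, subject to $\mathrm W(\mu)$ and to those relations \eqref{dem} for which $(\mu|\alpha)<n(s+1)$. This is the module of \cite[\S3.5]{CV} and \cite[\S2.5]{R}. Indeed, in their notation the inequality says that either $s\geq s_\alpha$, or $s=s_\alpha-1$ and $m_\alpha<d_\alpha n$.

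The next statement combines \cite[Corollary 1]{FoL}, \cite[Proposition 3.6]{N1} and \cite[Theorem 2]{CV}.

\begin{theorem}\label{pres}
If $v_\xi$ is an extremal vector with $\xi\equiv n\Lambda_0+\mu$, then $w_{n,\mu}\mapsto v_\xi$ defines an isomorphism $D(n,\mu)\cong\UU(\g[t])v_\xi$.
\end{theorem}

Such a vector exists for every $(n,\mu)$. By (E1), it follows that all the relations \eqref{dem} hold in $D(n,\mu)$.

\subsection{}\label{ss:fus}
For a $\g[t]$-module $M$ and $z\in\CC$, let $M^z$ be the space $M$ with $x\otimes f(t)$ acting as $x\otimes f(t+z)$. Take finitely many finite-dimensional graded cyclic modules $M_j$ and distinct numbers $z_j$. Then $T=\bigotimes_jM_j^{z_j}$ is generated by the tensor product $w$ of the generators \cite[Proposition 1.4]{FL}. The \emph{fusion product} of the $M_j$ is the graded module associated with the filtration of $T$ by the spaces $\UU(\g[t])_{\leq r}\,w$. It is generated by the class $\bar w$ of $w$. For $X\in\UU(\g[t])$ homogeneous of grade $r$, the definition gives
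\begin{equation}\label{lead}
X\bar w=0\quad\Longleftrightarrow\quad (X+X')w=0\ \text{ for some }X'\in\UU(\g[t])_{<r}.
\end{equation}
A substitution $t\mapsto t+z$ does not alter leading terms. So adding the same constant to all the $z_j$ does not alter the fusion product.

\section{The main results}

Fix an integer $\ell\geq1$ and $\lambda\in L^+$, and put
\[
Z=x_\theta^-\otimes t^{(\lambda|\theta)+1}.
\]
For integers $m\geq k\geq0$, let $\VV_{m,k}$ be the graded $\g[t]$-module with a generator $v$ of grade zero, subject to $\mathrm W(\ell\lambda+k\theta)$ and
\begin{align}
(x_\alpha^-\otimes t^{(\lambda+\theta|\alpha)})\,v&=0&&(\alpha\in R^+),\label{V1}\\
(x_\alpha^-\otimes t^{(\lambda|\alpha)})^{\langle(k-i)\theta,\alpha^\vee\rangle+1}Z^i\,v&=0&&(\alpha\in R^+,\ 0\leq i\leq k),\label{V2}\\
Z^{[2k-m]_++1}\,v&=0.\label{V3}
\end{align}
In \cite{R} this module is called $\VV^{\ell,\,\ell\lambda}_{m,\,k\theta}$. We shall prove the two main results of that paper, \cite[Theorems 3.2 and 3.3]{R}, in the following form.

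\begin{theorem}\label{T1}
Let $\ell\geq m\geq k\geq1$. For each integer $r$ with $[2k-\ell]_+<r\leq 2k-m$ there is an exact sequence of graded $\g[t]$-modules
\[
0\to\tau_{r((\lambda|\theta)+1)}\VV_{m-r,\,k-r}\to\VV_{m,k}\to\VV_{2k-r+1,\,k}\to0 .
\]
The first map sends the generator to $Z^rv$, and the second sends $v$ to the generator.
\end{theorem}

\begin{theorem}\label{T2}
Let $\ell\geq m\geq k\geq1$, and let $\lambda=\lambda_1+\dots+\lambda_p$ with $\lambda_j\in L^+$. Put
\[
\xi'=t_{w_0\lambda}(\ell-m)\Lambda_0,\qquad
\xi''=\begin{cases}t_{w_0(\lambda+\theta)}(m\Lambda_0+(m-k)\theta),&m\leq2k,\\
t_{w_0\lambda}w_0(m\Lambda_0+k\theta),&m\geq2k.\end{cases}
\]
For every choice of distinct fusion parameters, there are isomorphisms of $\g[t]$-modules
\[
\VV_{m,k}\;\cong\; D(\ell,\ell\lambda_1)*\cdots*D(\ell,\ell\lambda_p)*D(m,k\theta)\;\cong\; D(\xi',\xi'').
\]
In particular, the fusion product does not depend on the parameters.
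\end{theorem}

\begin{remark}
Theorem \ref{T1} contains the three sequences of \cite[Theorem 3.2]{R}. The first is the case $\ell\geq2k$, $m=k$, $r=1$, since then $\VV_{2k,k}=\VV_{\ell,k}$. The second is the case $\ell\geq2k$, $m=k$, $1\leq r\leq k$. The third is the case $m<\ell\leq2k$, $r=2k-\ell+1$.
\end{remark}

\section{Proof of the main results}

We keep the hypotheses of Theorem \ref{T2} and write $\VV$, $\FF$, $\GG$ for its three modules, in that order. We set
\[
a=[2k-\ell]_+,\qquad N=[2k-m]_+,\qquad\text{so that}\quad 0\leq a\leq N\leq k .
\]

\subsection{}\label{ss:rel}
We begin with two observations on relations.

\begin{lemma}\label{L1}
Let $n\geq1$ and $0\leq b\leq n$ be integers, and let $\nu\in L^+$. Then $D(n,n\nu+b\theta)$ is presented by $\mathrm W(n\nu+b\theta)$ and
\begin{align}
(x_\alpha^-\otimes t^{(\nu+\theta|\alpha)})\,w&=0&&(\alpha\in R^+),\label{D1}\\
(x_\alpha^-\otimes t^{(\nu|\alpha)})^{\langle b\theta,\alpha^\vee\rangle+1}\,w&=0&&(\alpha\in R^+),\label{D2}\\
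(x_\theta^-\otimes t^{(\nu|\theta)+1})^{[2b-n]_++1}\,w&=0.\label{D3}
\end{align}
If $b=0$, then \eqref{D1} and \eqref{D3} may be omitted. If $\nu=0$, then \eqref{D2} may be omitted.
\end{lemma}

\begin{proof}
For $\mu=n\nu+b\theta$, the inequality $(\mu|\alpha)<n(s+1)$ forces $s\geq(\nu|\alpha)$. So the module is presented by $\mathrm W(\mu)$ and the relations \eqref{dem} with $s=(\nu|\alpha)+r$, $r\geq0$. Their exponents are $d_\alpha[b(\theta|\alpha)-nr]_++1$. For $r\geq(\theta|\alpha)$ we get \eqref{D1}, and for $r=0$ we get \eqref{D2}. Only $\alpha=\theta$, $r=1$ remains, and this is \eqref{D3}. If $b=0$, the exponent in \eqref{D2} is $1$, so \eqref{D2} implies the other two relations. If $\nu=0$, then \eqref{D2} follows from \eqref{string}.
\end{proof}

\begin{lemma}\label{L2}
Let $\nu\in L^+$ and $Y=x_\theta^-\otimes t^{(\nu|\theta)+1}$. Suppose that $w$ satisfies $\mathrm W(\mu)$ and \eqref{D1}. If $i\geq0$ and $\mu-i\theta\in P^+$, then $Y^iw$ satisfies $\mathrm W(\mu-i\theta)$ and \eqref{D1}.
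\end{lemma}

\begin{proof}
The vector $w$ is killed by the subspace
\[
\mathfrak a=\n^+[t]\ \oplus\ \h\otimes t\CC[t]\ \oplus\bigoplus_{\alpha\in R^+}x_\alpha^-\otimes t^{(\nu+\theta|\alpha)}\CC[t].
\]
This subspace contains $\g\otimes t^{(\nu|\theta)+2}\CC[t]$. It also contains $x\otimes t^{(\nu|\theta)+1}$ for every $x\in\g$ of weight different from $-\theta$. Since the grade zero part of $\mathfrak a$ is spanned by root vectors, we get $[Y,\mathfrak a]\subset\mathfrak a$. Hence $\mathfrak a$ kills $Y^iw$. This vector has weight $\mu-i\theta$ and lies in a finite-dimensional module, and the lemma follows.
\end{proof}

\subsection{}\label{ss:VF}
In this subsection we map $\VV$ onto $\FF$. Let $z_1,\dots,z_{p+1}$ be the fusion parameters. By \S\ref{ss:fus} we may assume that $z_{p+1}=0$. Thus $\FF$ is the graded module associated with
\[
T=D(\ell,\ell\lambda_1)^{z_1}\otimes\dots\otimes D(\ell,\ell\lambda_p)^{z_p}\otimes D(m,k\theta),
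\]
whose generator we write as $w=w_1\otimes\dots\otimes w_{p+1}$. For $\alpha\in R^+$ put
\[
q_\alpha=\prod_{j=1}^p(t-z_j)^{(\lambda_j|\alpha)} .
\]
This polynomial is monic of degree $(\lambda|\alpha)$.

\begin{proposition}\label{PA}
There is a surjection of $\g[t]$-modules $\VV\to\FF$ with $v\mapsto\bar w$.
\end{proposition}

\begin{proof}
The vector $w$ has weight $\ell\lambda+k\theta$, is killed by $\n^+[t]$, and is an eigenvector for $\h[t]$. As $\FF$ is finite-dimensional, $\bar w$ satisfies $\mathrm W(\ell\lambda+k\theta)$.

By Lemma \ref{L1}, the spaces $x_\alpha^-\otimes q_\alpha\CC[t]$ kill $w_j\in D(\ell,\ell\lambda_j)^{z_j}$ for $j\leq p$. So a product of their elements acts on $w$ through the last factor only. In that factor, \eqref{D1} gives
\[
(x_\theta^-\otimes tq_\theta)^iw_{p+1}=q_\theta(0)^i(x_\theta^-\otimes t)^iw_{p+1}.
\]
This vector is zero for $i=N+1$ by \eqref{D3}, and it satisfies $\mathrm W((k-i)\theta)$ for $0\leq i\leq k$ by Lemma \ref{L2}. Using \eqref{D1} and \eqref{string}, we conclude that $w$ is killed by
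\[
x_\alpha^-\otimes t^{(\theta|\alpha)}q_\alpha,\qquad
(x_\alpha^-\otimes q_\alpha)^{\langle(k-i)\theta,\alpha^\vee\rangle+1}(x_\theta^-\otimes tq_\theta)^i,\qquad
(x_\theta^-\otimes tq_\theta)^{N+1}.
\]
The leading terms of these elements are those in \eqref{V1}--\eqref{V3}. Now apply \eqref{lead}.
\end{proof}

\subsection{}\label{ss:FG}
In this subsection we map $\FF$ onto $\GG$. Let $M=V(\Lambda')\otimes V(\Lambda'')$ be the $\widehat\g$-module of level $\ell$ in which $\GG$ is defined. Put
\[
u'=v_{w_0\xi'},\qquad u''=v_{w_0\xi''},\qquad u=u'\otimes u''.
\]
In both cases of Theorem \ref{T2},
\[
w_0\xi'\equiv(\ell-m)(\Lambda_0+\lambda),\qquad w_0\xi''\equiv m(\Lambda_0+\lambda)+k\theta .
\]
By (E1), $\n^-$ kills $v_{\xi'}\otimes v_{\xi''}$, so this vector generates $\GG$ over $\g[t]$. A lift of $w_0$ carries it to a multiple of $u$ and preserves every $\g$-submodule of $M$. Therefore $\GG=\UU(\g[t])u$.

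Let $\gamma=-\theta+((\lambda|\theta)+1)\delta$ be the root of $Z$. For a weight $\xi\equiv n(\Lambda_0+\lambda)+b\theta$ we have
\begin{equation}\label{pair}
(\xi\,|\pm\alpha+s\delta)=n\big(s\pm(\lambda|\alpha)\big)\pm b(\theta|\alpha),\qquad(\xi|\gamma)=n-2b .
\end{equation}
Apply (E1) with $(n,b)=(\ell-m,0)$ and $(n,b)=(m,k)$. We find that $Zu'=0$ and $Z^{N+1}u''=0$, and that $u$ is killed by
\begin{equation}\label{urel}
x_\alpha^+\otimes t^{-(\lambda|\alpha)}\CC[t],\qquad\h\otimes t\CC[t],\qquad
x_\alpha^-\otimes t^{(\lambda+\theta|\alpha)}\CC[t],\qquad Z^{N+1}.
\end{equation}

\begin{proposition}\label{PB}
There is a surjection of $\g[t]$-modules $\FF\to\GG$ with $\bar w\mapsto u$.
\end{proposition}

\begin{proof}
Grade $M$ by the eigenvalues of $d$, shifted so that $u$ has grade zero. The pieces $M[r]$ are finite-dimensional $\g$-modules and vanish for large $r$. Hence $\g\otimes\CC((t^{-1}))\oplus\CC c$ acts on $\prod_rM[r]$. The element
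\[
A=\sum_{j=1}^p\sum_{s\geq1}\frac{z_j^s}{s}\,\lambda_j\otimes t^{-s}=-\sum_{j=1}^p\lambda_j\otimes\log(1-z_j/t)
\]
strictly lowers the grade, so $e^A$ is defined on this product. Put
\[
\tilde u=e^Au=u+(\text{terms of negative grade}),\qquad\widetilde G=\UU(\g[t])\,\tilde u .
\]
It suffices to construct a $\g[t]$-map $T\to\widetilde G$ with $w\mapsto\tilde u$. Indeed, let $X$ be homogeneous of grade $r$ with $X\bar w=0$. Then \eqref{lead} gives $(X+X')\tilde u=0$, and the grade $r$ part of this equation is $Xu=0$. Since the annihilator of $\bar w$ is graded, this proves the proposition.

\smallskip
\emph{Relations of $\tilde u$.} Exponentiating $-\operatorname{ad}A$ gives
\begin{align*}
e^{-A}(x_\alpha^\pm\otimes f)\,e^A&=x_\alpha^\pm\otimes f\cdot\big(q_\alpha t^{-(\lambda|\alpha)}\big)^{\pm1},\\
e^{-A}(h\otimes t^s)\,e^A&=h\otimes t^s+\ell\sum_{j=1}^p\langle\lambda_j,h\rangle z_j^s\qquad(s\geq1),
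\end{align*}
and $A$ commutes with $\h$. So \eqref{urel} yields, for all $f\in\CC[t]$,
\begin{gather}
\n^+[t]\,\tilde u=0,\qquad
(h\otimes f)\,\tilde u=\Big(\sum_{j=1}^pf(z_j)\langle\ell\lambda_j,h\rangle+f(0)\langle k\theta,h\rangle\Big)\tilde u,\label{t1}\\
(x_\alpha^-\otimes t^{(\theta|\alpha)}q_\alpha f)\,\tilde u=0,\qquad(x_\theta^-\otimes tq_\theta)^{N+1}\tilde u=0.\label{t2}
\end{gather}
Each homogeneous component of $\tilde u$ has weight $\ell\lambda+k\theta$, is killed by $\n^+$, and lies in a finite-dimensional $\g$-module. Hence $(x_\alpha^-\otimes1)^{\langle\ell\lambda+k\theta,\alpha^\vee\rangle+1}\tilde u=0$, and $\widetilde G$ is a sum of finite-dimensional $\g$-modules. Its weights are at most $\ell\lambda+k\theta$ and form a $W$-stable set, so they are finite in number. Thus every $x_\alpha^-\otimes f$ acts nilpotently on $\widetilde G$.

\smallskip
\emph{Separating the points.} Let $K=(\lambda|\theta)+2$ and $q=\prod_{j=1}^{p+1}(t-z_j)^K$. Each $t^2q_\alpha$ divides $q$. By \eqref{t1} and \eqref{t2}, the ideal $\g\otimes q\CC[t]$ kills $\tilde u$, and hence kills $\widetilde G$. Choose polynomials $\epsilon_1,\dots,\epsilon_{p+1}$ such that $\epsilon_j-\delta_{ij}$ is divisible by $(t-z_i)^K$ for all $i,j$. They are orthogonal idempotents modulo $q$, with sum $1$. Therefore
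\[
\rho_j(x\otimes f)=x\otimes\epsilon_j(t)f(t-z_j)\qquad(1\leq j\leq p+1)
\]
are commuting actions of $\g[t]$ on $\widetilde G$, and
\begin{equation}\label{sum}
x\otimes f\quad\text{acts on $\widetilde G$ as}\quad\sum_j\rho_j\big(x\otimes f(t+z_j)\big).
\end{equation}
We check that under $\rho_j$ the vector $\tilde u$ satisfies the relations of $w_j$ given in Lemma \ref{L1}.

The relations $\mathrm W(\ell\lambda_j)$ for $j\leq p$, and $\mathrm W(k\theta)$ for $j=p+1$, follow from \eqref{t1} and nilpotence. For $j\leq p$, the polynomial $\epsilon_j\cdot(t-z_j)^{(\lambda_j|\alpha)}$ is divisible by $t^2q_\alpha$, so \eqref{t2} gives \eqref{D2}. For $j=p+1$, the polynomial $\epsilon_{p+1}$ is divisible by $q_\alpha$, so \eqref{t2} gives \eqref{D1}. Finally, $x_\theta^-\otimes t\epsilon_{p+1}$ is a scalar multiple of $x_\theta^-\otimes tq_\theta$ plus an element of $x_\theta^-\otimes t^2q_\theta\CC[t]$. The two summands commute, so \eqref{t2} gives \eqref{D3}.

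We obtain a map from the outer tensor product of $D(\ell,\ell\lambda_1),\dots,D(\ell,\ell\lambda_p),D(m,k\theta)$ to $\widetilde G$ which sends $w$ to $\tilde u$ and intertwines the $p+1$ actions. By \eqref{sum}, it is a $\g[t]$-map $T\to\widetilde G$.
\end{proof}

\subsection{}\label{ss:inj}
In this subsection we show that the composite $\varphi:\VV\to\FF\to\GG$ is injective. Put $V_i=\UU(\g[t])Z^iv$, and consider the chain
\begin{equation}\label{chain}
\VV=V_0\supset V_{a+1}\supset V_{a+2}\supset\dots\supset V_{N+1}=0 .
\end{equation}
For $a\leq i\leq N$, let $i_*=0$ if $i=a$, and $i_*=i$ otherwise. The layers of \eqref{chain} are then the modules $V_{i_*}/V_{i+1}$.

\begin{proposition}\label{PC}
The map $\varphi$ is injective. For $a\leq i\leq N$, the layer $V_{i_*}/V_{i+1}$ is isomorphic, up to a shift of grading, to
\[
D_i=D\big(\ell,\,\ell\lambda+(k-i_*)\theta\big).
\]
\end{proposition}

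\begin{proof}
\emph{Each layer is a quotient of $D_i$.} We apply Lemma \ref{L1}, with $(n,\nu,b)=(\ell,\lambda,k-i_*)$, to the class of $Z^{i_*}v$. Lemma \ref{L2} gives $\mathrm W(\ell\lambda+b\theta)$ and \eqref{D1}, and \eqref{V2} gives \eqref{D2}. Relation \eqref{D3} holds because the class is killed by $Z^{a+1}$ if $i=a$, and by $Z$ if $i>a$.

\smallskip
\emph{The Clebsch--Gordan decomposition.} Let $\s\cong\mathfrak{sl}_2$ be the subalgebra of $\widehat\g$ with raising operator $Z$ and lowering operator $Z^-=x_\theta^+\otimes t^{-(\lambda|\theta)-1}$. Let $C'$, $C''$, $C$ be the $\s$-modules generated by $u'$, $u''$, $u$. By \eqref{pair}, these vectors have $\s$-weights $\ell-m$, $m-2k$, $\ell-2k$. By (E1), $C'$ and $C''$ are irreducible, with highest weight vectors $u'$ and $Z^Nu''$. We claim that
\begin{equation}\label{CG}
C=\bigoplus_{i=a}^NC_i,\qquad\text{where $C_i$ is irreducible of highest weight }\ell-2k+2i .
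\end{equation}
If $m\geq2k$, then $a=N=0$ and $Zu=0$, so this is clear. If $m<2k$, then $u$ is the tensor product of a highest and a lowest weight vector, so $C=C'\otimes C''$. The two factors have highest weights $\ell-m$ and $N$, and \eqref{CG} is the Clebsch--Gordan rule.

Write $u=\sum_{i=a}^Nu_i$ with $u_i\in C_i$. Since $u$ generates $C$, every $u_i$ is non-zero. As $u_i$ has $\s$-weight $\ell-2k$, the vector $Z^iu_i$ is a non-zero highest weight vector of $C_i$. Let $\eta\equiv\ell(\Lambda_0+\lambda)+k\theta$ be the weight of $u$. The $\widehat\h$-weights of $C$ lie in $\eta+\mathbb Z\gamma$, so they are determined by the $\s$-weights. In particular, $Z^iu_i$ has weight $\eta+i\gamma$.

\smallskip
\emph{Each $C_i$ generates an irreducible $\widehat\g$-module.} The root vectors for $t_\lambda\widehat\Pi=\sigma\widehat\Pi$ are $Z$ and $E_\alpha=x_\alpha^+\otimes t^{-(\lambda|\alpha)}$, $\alpha\in\Pi$. The vector $Z^Nu''$ is extremal, since its weight is $w_0\xi''$ or the reflection of $w_0\xi''$ in $\gamma$. By (E1) and \eqref{pair}, with $b=0$ and $b=k-N\geq0$, each $E_\alpha$ kills $u'$ and $Z^Nu''$. Moreover $E_\alpha$ commutes with $Z^-$, because $\alpha+\theta$ is not a root. Hence $E_\alpha$ kills $C'$ and $C''$, and so it kills $C\subset C'\otimes C''$.

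By (E2), the vector $Z^iu_i$ generates a $\widehat\g$-submodule $M_i\cong V(\sigma^{-1}(\eta+i\gamma))$ of $M$, in which it is extremal. The $M_i$ are irreducible and pairwise non-isomorphic, so their sum is direct. This sum contains $u$, and hence $\GG$. Composing $\varphi$ with the projection to $M_i$ gives a $\g[t]$-map
\[
\varphi_i:\VV\to M_i,\qquad v\mapsto u_i .
\]

\smallskip
\emph{The map $\varphi_i$ detects the $i$-th layer.} It kills $V_{i+1}$, because $Z^{i+1}u_i=0$. The vector $\varphi_i(Z^{i_*}v)=Z^{i_*}u_i$ is extremal in $M_i$. For $i>a$ we have just shown this. For $i=a$, the highest weight of $C_a$ is $|\ell-2k|$, so $u_a$ is a highest or a lowest weight vector of $C_a$. Its weight is therefore that of $Z^au_a$, or the reflection of that weight in $\gamma$.

The weight of $Z^{i_*}u_i$ is congruent to $\ell\Lambda_0+\ell\lambda+(k-i_*)\theta$, so $\varphi_i(V_{i_*})\cong D_i$ by Theorem \ref{pres}. We now have surjections
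\[
D_i\twoheadrightarrow V_{i_*}/V_{i+1}\overset{\varphi_i}{\twoheadrightarrow}D_i .
\]
Both are bijective, as $D_i$ is finite-dimensional. A non-zero vector of $\VV$ lies in $V_{i_*}\setminus V_{i+1}$ for some $i$. It is then not killed by $\varphi_i$, and hence not by $\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Proposition \ref{PC} applies to $\VV_{m,k}$ whenever $\ell\geq m\geq k\geq1$: take $p=1$ and $\lambda_1=\lambda$. Let $a<r\leq N$. The presentations show that $\VV/V_r=\VV_{2k-r+1,\,k}$. Since $2(k-r)-(m-r)=N-r$, Lemma \ref{L2} and the relations \eqref{V2}, \eqref{V3} show that $Z^rv$ satisfies the relations of $\VV_{m-r,\,k-r}$. This gives a surjection
\[
\tau_{r((\lambda|\theta)+1)}\VV_{m-r,\,k-r}\twoheadrightarrow V_r .
\]
Both sides have filtrations with layers $D(\ell,\ell\lambda+(k-i)\theta)$, $r\leq i\leq N$. For the right side this is Proposition \ref{PC}. For the left side, if $r<k$, it is the same proposition applied to $(m-r,k-r)$, because $2(k-r)\leq\ell$. If $r=k$, then $m=k$, and $\VV_{0,0}=D(\ell,\ell\lambda)$ by Lemma \ref{L1}. So the two sides have the same dimension, and the surjection is an isomorphism. \qed

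\subsection{Proof of Theorem \ref{T2}}
Propositions \ref{PA} and \ref{PB} give surjections $\VV\to\FF\to\GG$. Their composite is injective by Proposition \ref{PC}. Hence both are isomorphisms. \qed

\end{document}
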